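\documentclass[a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ic}{\sqrt{-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{\boldsymbol{b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A converse to Chern--Weil theory]{Prescribing the first terms of the Bergman kernel in higher degrees: a converse to Chern--Weil theory}
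\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first term in degree $(0,2j)$ of the Bergman kernel of a positive line bundle, twisted by a smooth vector bundle $E$, is governed by the $(0,2)$-curvature of $E$. We determine which forms occur as such curvatures, up to an arbitrarily small uniform error and the addition of a trivial bundle of bounded rank. The only constraints are those of Chern--Weil theory, and the same holds for the full curvature of a linear connection. We deduce a necessary and sufficient condition for the first terms to be arbitrarily small, and we compute the stable infimum of their traces. We also characterize the position of the Chern character in the Hodge filtration by means of connections which need not be Hermitian.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $L$ be a positive line bundle on a compact K\"ahler manifold. The diagonal expansion of the Bergman kernel of $L^p$, which goes back to Tian, Catlin and Zelditch, turns local curvature invariants into global information; see \cite{MM}. Dai, Liu and Ma \cite{DLM} extended it to spin${}^c$ Dirac operators. One may therefore twist $L^p$ by a complex vector bundle $E$ with no holomorphic structure, and the Bergman kernel then has components in positive degrees.

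Charbonneau and Stern \cite{CS} proposed to use the size of these components to understand which bundles are not holomorphic, and to compare it with the position of the Chern character $\ch(E)$ in the Hodge filtration. They computed the leading term of the trace in each degree, and Puchol and Zhu \cite{PZ} obtained the pointwise formula. In degree $2$ the leading term of the trace is a multiple of the functional $\int|(R^E)^{0,2}|^2$ studied by L\^e \cite{Le}. Stern \cite{St} asked how the distance from $\ch(E)$ to the axis of the Hodge diamond is reflected in the degeneration of approximate holomorphic structures. Beyond line bundles, these works give obstructions, which all come from Chern--Weil theory. They leave open whether there are others.

We prove here that, for approximate statements about the curvature in large rank, there are no others. This determines what the first terms of the Bergman kernel can detect about the underlying bundle. It also gives an exact description of the Hodge filtration in terms of connections.

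Let us fix the notation. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $L$ be a holomorphic Hermitian line bundle with $\omega=\frac{\ic}{2\pi}R^L$. Let $E$ be a Hermitian vector bundle with a Hermitian connection of curvature $R^E$, and put $\RR=(R^E)^{0,2}$. We write $P_p$ for the orthogonal projection onto the kernel of
\[
D_p=\sqrt2\,\big(\db^{L^p\otimes E}+\db^{L^p\otimes E,*}\big)
\]
in $\Omega^{0,\bullet}(X,L^p\otimes E)$, and $I_k$ for the projection onto $(0,k)$-forms.

\begin{thm}[{\cite[Theorem 1.1]{DLM}, \cite[Theorem 1.4]{PZ}}]
\label{known}
There is an asymptotic expansion $P_p(x,x)\sim\sum_{k\geq 0}\bb_k(x)p^{n-k}$. We have $I_{2j}\bb_kI_{2j}=0$ for $k<2j$, and, for a universal constant $\kappa_j>0$,
\begin{equation}
\label{PZformula}
I_{2j}\bb_{2j}I_{2j}=\kappa_j\,I_{2j}\,\RR^j(\RR^j)^*I_{2j}.
\end{equation}
In particular, the trace of this coefficient is $\kappa_j|\RR^j|^2$.
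\end{thm}

Thus we need to know which forms $\RR$ occur on a given bundle. We treat this question in two settings at once.
\begin{itemize}[label=$\bullet$]
\item \emph{The Dolbeault setting.} Here $X$ is any compact complex manifold, $\Omega^k=\Omega^{0,k}(X)$ and $\delta=\db$.
\item \emph{The de Rham setting.} Here $X$ is any closed manifold, $\Omega^k=\Omega^k(X,\C)$ and $\delta=d$.
\end{itemize}
A \emph{$\delta$-connection} on a complex vector bundle $E$ is a linear map $\nabla\colon\Omega^0(E)\to\Omega^1(E)$ with $\nabla(fs)=\delta f\otimes s+f\nabla s$. Its curvature is $R=\nabla^2\in\Omega^2(\End E)$. The form $\tr R^k$ is $\delta$-closed, and its class
\[
\tau_k(E)\in H^{2k}(\Omega^\bullet,\delta)
\]
is the image of $k!\,(-2\pi\ic)^k\ch_k(E)$. In the Dolbeault setting, once a metric on $E$ is chosen, every $\db$-connection is the $(0,1)$-part of a unique Hermitian connection, and its curvature is $\RR$.

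Our main result is the following.

\begin{thm}
\label{main}
For all integers $m,r\geq1$ there is an integer $N=N(m,r)$ with the following property. In either setting, let $X$ have real dimension $m$, let $E$ have rank $r$, and let $\Phi\in\Omega^2(\End E)$. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $k\geq1$, the form $\tr\Phi^k$ is $\delta$-closed and represents $\tau_k(E)$.
\item The form $\Phi\oplus0$ is a uniform limit of curvatures of smooth $\delta$-connections on $E\oplus\C^N$.
\end{enumerate}
\end{thm}

\begin{rem}
The closest result we know of is the ``Venice lemma'' of Simons and Sullivan \cite{SS}, refined by Pingali and Takhtajan \cite{PT}. It prescribes the scalar forms $\tr R^k$ after stabilization. Theorem \ref{main} prescribes the matrix $R$ itself. The equation $R=\Phi$ is overdetermined in high dimension and implies the Bianchi identity, whereas $\Phi$ above is subject to no differential condition except on its traces.
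\end{rem}

By \eqref{PZformula}, the first terms of the Bergman kernel in all degrees can be prescribed with the same freedom. In the next statements, $r_0(n)$ is an integer depending only on $n$, and $\ch^{a,b}(E)$ is the component of $\ch(E)$ in $H^{a,b}(X)$.

\begin{thm}
\label{bergman}
Let $(X,\omega,L)$ be as above, let $E$ be a Hermitian bundle of rank at least $r_0(n)$, and let $q\geq0$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\ch^{0,2j}(E)=0$ for every $j>q$.
\item There is a sequence of Hermitian connections on $E$ along which $I_{2j}\bb_{2j}I_{2j}\to0$ uniformly, for every $j>q$.
\end{enumerate}
\end{thm}

For $q=0$ the proof gives more.

\begin{cor}
\label{almost}
Let $E$ be a Hermitian bundle of rank at least $r_0(n)$ on a compact complex manifold of dimension $n$. Then $\inf\|\RR\|_{C^0}=0$, the infimum being taken over Hermitian connections, if and only if $\tau_j(E)=0$ in $H^{2j}(X,\mathcal O_X)$ for all $j\geq1$.

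If this holds and $(X,\omega,L)$ is as above, there are $\eta>0$ and Hermitian connections on $E$, depending on $p$, for which
\begin{equation}
\label{gain}
\Tr\big((1-I_0)P_p\big)=O(p^{n-2-\eta}).
\end{equation}
\end{cor}

\begin{rem}
For a fixed connection, \eqref{gain} forces $\RR=0$, so that $E$ is holomorphic. On the other hand, a smooth cubic fourfold has $h^{0,2}=h^{0,4}=0$ and $h^{1,3}=1$. Since $\ch$ is rationally surjective, it carries bundles with $\ch^{1,3}(E)\neq0$. They admit no holomorphic structure, and yet Corollary \ref{almost} applies to all of them in large rank.

Charbonneau and Stern conjecture that if $\ker D_p$ lies \emph{exactly} in degrees $\leq2q$ for all large $p$, then $\ch^{a,b}(E)=0$ for $|a-b|>2q$. We do not settle this conjecture. Theorem \ref{bergman} shows that the part of its conclusion which follows from smallness of the first terms is precisely the part on the edge of the Hodge diamond.
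\end{rem}

Our second application is the exact value of the smallest leading coefficient of $\Tr(I_{2j}P_p)$. For $\gamma\in\Lambda^{0,4j}T^*_xX$, set
\begin{equation}
\label{norm}
|\gamma|_j=\inf\big\{|\Phi^j|^2\;:\;\tr\Phi^{2j}=\gamma\big\},
\end{equation}
where $\Phi$ runs over square matrices of any size with entries in $\Lambda^{0,2}T_x^*X$. We shall see that this is a norm.

\begin{thm}
\label{infimum}
Let $E$ be a Hermitian bundle of any rank on a compact Hermitian manifold, and let $j\geq1$. Then
\begin{equation}
\label{infeq}
\inf_{N\geq0}\ \inf_{\nabla}\int_X|\RR^j|^2\,dv_X=\inf_{\gamma}\int_X|\gamma|_j\,dv_X,
\end{equation}
where $\nabla$ runs over the Hermitian connections on $E\oplus\C^N$, and $\gamma$ over the smooth representatives of $\tau_{2j}(E)\in H^{4j}(X,\mathcal O_X)$.
\end{thm}

For example, if $n=4$ then $|\gamma|_1=|\gamma|$. If moreover $X$ has a holomorphic volume form $\Theta$, Serre duality shows that the stable infimum of $\int|\RR|^2$ is
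$8\pi^2\big|\int_X\ch_2(E)\wedge\Theta\big|/\sup|\Theta|$.

Finally, the de Rham setting gives access to the interior of the Hodge diamond. For $\Lambda>0$, define
\[
\e_E(\Lambda)=\inf\big\{\|R^{2,0}\|_{C^0}+\|R^{0,2}\|_{C^0}\;:\;\|R^{1,1}\|_{C^0}\leq\Lambda\big\}.
\]
Here $R$ runs over the curvatures of all complex linear connections on $E$, and the norms are taken with respect to fixed metrics.

\begin{thm}
\label{hodge}
Let $E$ be a complex vector bundle of rank at least $r_0(n)$ on a compact K\"ahler manifold of dimension $n$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $q\geq0$. We have $\ch^{a,b}(E)=0$ whenever $|a-b|>2q$ if and only if $E$ has connections with uniformly bounded curvatures $R_\nu$ such that
\[
(R_\nu^k)^{a,b}\longrightarrow0\quad\text{uniformly, whenever }a+b=2k\text{ and }|a-b|>2q.
\]
The connections may be chosen so that $R_\nu$ converges uniformly. In particular, $\ch(E)$ is a sum of Hodge classes if and only if $E$ has connections whose curvatures converge uniformly to a smooth form of type $(1,1)$.
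\item If $\ch(E)$ is not a sum of Hodge classes, there is $C>0$ such that, for $\Lambda$ large,
\[
C^{-1}\Lambda^{-\sigma}\leq\e_E(\Lambda)\leq C\Lambda^{-\sigma},\qquad
\sigma=\min\Big\{\frac aj\;:\;j\geq1,\ \ch^{a,a+2j}(E)\neq0\Big\}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The last assertion of (1) is an approximate version, in all degrees, of the Lefschetz theorem on $(1,1)$-classes. Part (2) is a two-sided answer to the analogue of Stern's question for linear connections; the results of \cite{St} are lower bounds, for Hermitian connections and a different energy.

It is essential that the connections in Theorem \ref{hodge} need not be Hermitian. For Hermitian connections and $q=0$, Uhlenbeck's compactness theorem \cite{Uh} would yield a holomorphic structure, and Voisin's examples \cite{Vo} show that there may be none. In particular, we make no claim about the Hodge conjecture. Likewise, taking $\Phi=0$ in Theorem \ref{main} shows that every bundle of large rank with zero rational Chern classes has connections of arbitrarily small curvature. This contrasts with the unitary theory of almost flat bundles \cite{Gr2}.
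\end{rem}

The text is arranged in the following way. In Section \ref{doubling} we show that one elementary operation, which we call doubling, preserves the uniform limits of curvatures. In Section \ref{algebra} we prove that the traces of the powers are the only stable invariants of this operation. Theorem \ref{main} follows in Section \ref{prescribing}. Section \ref{first} contains the proofs of Theorem \ref{bergman}, Corollary \ref{almost} and Theorem \ref{infimum}, and Section \ref{filtration} that of Theorem \ref{hodge}.

Throughout, manifolds are connected, all data are smooth, and $|\cdot|$ is the pointwise Hilbert--Schmidt norm. We often omit the sign $\wedge$. We make no attempt to estimate $N$ or $r_0$.

\section{Doubling a curvature form}
\label{doubling}

This section contains the analytic part of the proof of Theorem \ref{main}, and applies to both settings. In Section \ref{pairs} we define the class of forms that we construct. In Section \ref{doublinglemma} we prove its invariance under doubling.

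\subsection{Realizable pairs}
\label{pairs}

A \emph{pair} $(V,\Phi)$ consists of a complex vector bundle $V$ on $X$ and a form $\Phi\in\Omega^2(\End V)$. We omit $V$ when it is clear from the context.

\begin{defn}
\label{realizable}
The pair $(V,\Phi)$ is \emph{realizable} if there are a constant $C\geq1$, a $\delta$-connection $\nabla_0$ on $V$ and, for each $\e\in(0,1]$, a $\delta$-connection $\nabla_0+A_\e$ with curvature $R_\e$, such that
\[
\|R_\e-\Phi\|_{C^0}\leq C\e,\qquad\|A_\e\|_{C^1}\leq C\e^{-C}.
\]
\end{defn}

This property does not depend on $\nabla_0$ or on the metrics. It is preserved by isomorphisms and direct sums, and it holds for every curvature form. The bound on $A_\e$ is recorded only for the sake of \eqref{gain}.

\subsection{The doubling lemma}
\label{doublinglemma}

The next proof combines two classical devices: a corrugation, as in convex integration \cite{Gr1}, and the rescaling of a nilpotent matrix.

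\begin{lemma}
\label{double}
Let $(V,\Phi)$ and $(W,\Psi)$ be pairs. Let $\beta=\delta x\wedge B$, where $x$ is a real function on $X$ and $B\in\Omega^1(\End V)$. Then $\Phi\oplus\Phi\oplus\Psi$ is realizable if and only if $(\Phi+\beta)\oplus(\Phi-\beta)\oplus\Psi$ is.
\end{lemma}

\begin{proof}
For $S\in M_2(\C)$, consider on $(V\otimes\C^2)\oplus W$ the form
\[
F(S)=(\Phi\otimes1+\beta\otimes S)\oplus\Psi.
\]
We let $g\in GL_2(\C)$ act by $(1\otimes g)\oplus1$, so that $gF(S)g^{-1}=F(gSg^{-1})$. With $H=\mathrm{diag}(1,-1)$, we must compare $F(0)$ and $F(H)$.

Let $S_0$ be the diagonal part of $S$. We claim that \emph{if $F(S_0)$ is realizable, then so is $F(S)$}. Put $u(t)=\mathrm{diag}(e^{\ic t},1)$. Then
\[
u(t)Su(t)^{-1}=S_0+Z'(t),\qquad
Z(t)=\ic\begin{pmatrix}0&-e^{\ic t}S_{12}\\ e^{-\ic t}S_{21}&0\end{pmatrix}.
\]
Let $\nabla=\nabla_0+A_\e$ be given by Definition \ref{realizable} for $F(S_0)$, and set
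\[
\lambda=\e^{-C-1},\qquad a=\lambda^{-1}\big(B\otimes Z(\lambda x)\big)\oplus0.
\]
The form $a$ is a sum of two terms $\lambda^{-1}e^{\pm\ic\lambda x}B_\pm$, where $B_\pm$ do not depend on $\e$. Their covariant derivatives $[\nabla,B_\pm]$ are $O(\e^{-C})$. Hence the curvature of $\nabla+a$ is
\begin{align*}
R_\e+[\nabla,a]+a\wedge a&=F(S_0)+\big((\beta\otimes Z'(\lambda x))\oplus0\big)+O(\e)\\
&=u(\lambda x)F(S)u(\lambda x)^{-1}+O(\e).
\end{align*}
Since $u$ is unitary, the curvature of $u(\lambda x)^{-1}\circ(\nabla+a)\circ u(\lambda x)$ is $F(S)+O(\e)$. The difference between this $\delta$-connection and $\nabla_0$ is bounded in $C^1$ by a constant times a fixed power of $\lambda$. This proves the claim.

Suppose that $F(0)$ is realizable. The matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ has zero diagonal and is conjugate to $H$. By the claim, $F(H)$ is realizable.

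Suppose that $F(H)$ is realizable. The matrix $\left(\begin{smallmatrix}1&1\\-1&-1\end{smallmatrix}\right)$ has diagonal part $H$ and is conjugate to $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. By the claim, $F(J)$ is realizable. Take the $\delta$-connection with parameter $\e^2$, and conjugate it by $\mathrm{diag}(\e,1)$. This multiplies the error by at most $\e^{-1}$, so the new curvature is $F(\e J)+O(\e)=F(0)+O(\e)$. The $C^1$ bound remains polynomial in $\e^{-1}$. Thus $F(0)$ is realizable.
\end{proof}

\section{Matrices of 2-forms up to doubling}
\label{algebra}

This section is purely algebraic. In Section \ref{group} we introduce a group of matrices modulo doubling and state its computation. In Section \ref{brackets} we decompose its elements into multiadditive pieces, and in Section \ref{cycles} we reduce these pieces to cycles. Section \ref{uniform} gives a bound on the size of the matrices involved. The decomposition is by finite differences, as for the deviations of Eilenberg and Mac Lane, and the reduction to cycles follows the pattern of the invariant theory used by Loday and Quillen \cite{LQ}.

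\subsection{The group $G$}
\label{group}

Let $\A$ be a commutative $\Q$-algebra, let $M$ be an $\A$-module with generators $\xi_1,\dots,\xi_\ell$, and put $\Omega^k=\Lambda^k_\A M$. For $v\in\Z^\ell$, write $\xi_v=\sum_i v_i\xi_i$. A square matrix $\beta$ with entries in $\Omega^2$ is \emph{simple, with direction $v$}, if $\beta=\xi_v\wedge B$ for a matrix $B$ with entries in $M$. A simple matrix may have several directions. The product of any two of its entries is zero.

Consider the equivalence relation on square matrices over $\Omega^2$ generated by the following moves:
\begin{enumerate}[label=(M\arabic*)]
\item $\Phi\sim\Phi\oplus0$;
\item $\Phi\sim g\Phi g^{-1}$, for $g$ an invertible matrix over $\A$;
\item $\Phi\oplus\Phi\oplus\Psi\sim(\Phi+\beta)\oplus(\Phi-\beta)\oplus\Psi$, for $\beta$ simple.
\end{enumerate}
The classes $[\Phi]$ form a commutative monoid $G$ under direct sum. It is a group. Indeed, if $[\Phi]$ is invertible and $\beta$ is simple, then $[\Phi+\beta]+[\Phi-\beta]=2[\Phi]$ is invertible, hence so is $[\Phi+\beta]$. Every matrix is reached from $0$ by adding simple matrices.

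If $\beta$ is simple, $\tr(\Phi+s\beta)^k$ is an affine function of $s$. We therefore have a homomorphism
\[
T\colon G\longrightarrow\bigoplus_{k\geq1}\Omega^{2k},\qquad T[\Phi]=\Big(\frac1k\tr\Phi^k\Big)_{k\geq1}.
\]

\begin{thm}
\label{iso}
The map $T$ is an isomorphism.
\end{thm}

\subsection{Brackets}
\label{brackets}

Let $\beta$ and $\beta'$ have a common direction. Applying (M3) to $\Phi+\frac12(\beta+\beta')$, with the simple matrices $\frac12(\beta\pm\beta')$, we find
\begin{equation}
\label{second}
[\Phi+\beta+\beta']-[\Phi+\beta]-[\Phi+\beta']+[\Phi]=0.
\end{equation}
For simple matrices $\beta_1,\dots,\beta_k$ of the same size, define
\[
\langle\beta_1,\dots,\beta_k\rangle=\sum_{S\subset\{1,\dots,k\}}(-1)^{k-|S|}\,[\beta_S]\in G,
\qquad\beta_S=\sum_{i\in S}\beta_i.
\]
This bracket is symmetric, and has the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item It is additive in each $\beta_i$, among the matrices with a given direction.
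\item It vanishes if two of the $\beta_i$ have a common direction.
\item It is unchanged if all the $\beta_i$ are bordered by zeros, or conjugated by the same matrix.
\item It vanishes if $\{1,\dots,k\}=I\sqcup I'$ with $I,I'$ nonempty, and the matrices indexed by $I$ and by $I'$ are supported in complementary diagonal blocks.
\item The class $[\beta_1+\dots+\beta_k]$ is the sum of the brackets of all nonempty subfamilies.
\end{enumerate}
Properties (B1) and (B2) follow from \eqref{second}, and (B3) from (M1) and (M2). For (B4), write $[\beta_S]=[\beta_{S\cap I}]+[\beta_{S\cap I'}]$; both alternating sums vanish. Property (B5) is M\"obius inversion.

We also need the infinitesimal form of (B3).

\begin{lemma}
\label{lie}
If $Z$ is a matrix over $\A$ with $Z^2=0$, then
\[
\sum_{i=1}^k\langle\beta_1,\dots,Z\beta_i-\beta_iZ,\dots,\beta_k\rangle=0.
\]
\end{lemma}

\begin{proof}
Choose a direction for each $\beta_i$, and let $\mathcal S_i$ be the $\Q$-vector space of matrices with that direction. Tensor products of $\Q$-vector spaces over $\Z$ and over $\Q$ coincide. So, by (B1), the bracket induces an additive map
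\[
b\colon\mathcal S_1\otimes_\Q\dots\otimes_\Q\mathcal S_k\longrightarrow G.
\]
For $s\in\Q$, let $g_s=1+sZ$ act on the source by simultaneous conjugation, and put $w=\beta_1\otimes\dots\otimes\beta_k$. By (B3), $b$ vanishes on $t(g_sw-w)=g_s(tw)-tw$ for all $s,t\in\Q$. Hence it vanishes on the $\Q$-span of the elements $g_sw-w$. Now $g_sw-w$ is a polynomial in $s$, and its coefficients lie in this span by interpolation. The coefficient of $s$ gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{iso}}
\label{cycles}

Let $e_{uv}$ be the elementary matrices. An \emph{edge}, with tail $u$ and head $v$, is a matrix $\omega e_{uv}$ with $\omega\in\Omega^2$ simple. A family of edges thus defines an oriented graph, possibly with loops and multiple edges. Every matrix is a sum of edges whose forms are of the type $a\,\xi_i\xi_j$, with $a\in\A$. By (B5), the group $G$ is generated by brackets of such edges.

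\subsubsection*{Reduction to cycles}
Consider edges $\beta_i=\omega_ie_{u_iv_i}$, for $1\leq i\leq k$. Border the matrices by zeros, so as to have a new index $w$. Let $a\in\A$, and apply Lemma \ref{lie} to $Z=ae_{u_1w}$ and the family $(\omega_1e_{wv_1},\beta_2,\dots,\beta_k)$. We have
\[
Ze_{wv_1}-e_{wv_1}Z=ae_{u_1v_1}-\mathbf 1_{v_1=u_1}\,ae_{ww},\qquad
Ze_{u_iv_i}-e_{u_iv_i}Z=-\mathbf 1_{v_i=u_1}\,ae_{u_iw}.
\]
Therefore
\begin{multline}
\label{split}
\langle a\beta_1,\beta_2,\dots,\beta_k\rangle
=\mathbf 1_{v_1=u_1}\langle a\omega_1e_{ww},\beta_2,\dots,\beta_k\rangle\\
+\sum_{i\geq2,\ v_i=u_1}\langle\omega_1e_{wv_1},\beta_2,\dots,a\omega_ie_{u_iw},\dots,\beta_k\rangle.
\end{multline}
Take $a=1$. Each graph on the right is obtained by moving to the new vertex $w$ the tail of the first edge, together with one of the heads located at $u_1$.

Apply this identity to each of the $k$ edges in turn, with a new vertex each time. An endpoint which has been moved is never moved again. At the end, all tails and heads lie at the $k$ new vertices, each of which carries exactly one tail and one head. The resulting graphs are disjoint unions of oriented cycles, and by (B4) only the connected ones contribute. Hence $G$ is generated by the elements
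\[
c(\omega_1,\dots,\omega_k)=\langle\omega_1e_{12},\,\omega_2e_{23},\dots,\,\omega_ke_{k1}\rangle,
\]
where each of the forms is of the type $a\,\xi_i\xi_j$. For $k=1$ this means $\langle\omega_1e_{11}\rangle$.

For a cycle, \eqref{split} reads $c(a\omega_1,\dots,\omega_k)=c(\omega_1,\dots,a\omega_k)$. By cyclic symmetry, a coefficient in $\A$ can be moved from any edge to any other. So $G$ is generated by the values of the maps
\[
c_k(a;v_1,\dots,v_{2k})=c\big(a\,\xi_{v_1}\xi_{v_2},\ \xi_{v_3}\xi_{v_4},\dots,\ \xi_{v_{2k-1}}\xi_{v_{2k}}\big),
\qquad a\in\A,\quad v_1,\dots,v_{2k}\in\Z^\ell.
\]

\subsubsection*{The maps $c_k$ factor through $\Omega^{2k}$}
A multiple of $\xi_v\xi_{v'}$ has both $v$ and $v'$ as directions. By (B1), $c_k$ is therefore additive in $a$ and in each $v_i$. It vanishes when two of the $v_i$ are equal. Indeed, if they belong to the same edge, that edge is zero, and otherwise (B2) applies. Thus $c_k$ defines an additive map on
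\[
\A\otimes_\Z\Lambda^{2k}\Z^\ell=\Lambda^{2k}_\A(\A^\ell).
\]
The kernel of the surjection $\Lambda_\A^{2k}(\A^\ell)\to\Omega^{2k}$ is additively generated by the elements $\rho\wedge v_2\wedge\dots\wedge v_{2k}$, where $v_i\in\Z^\ell$ and $\rho=(a_1,\dots,a_\ell)$ satisfies $\sum_i a_i\xi_i=0$. By (B1) in the direction $v_2$, the image of such an element is
\[
\sum_ic(a_i\xi_i\xi_{v_2},\ \xi_{v_3}\xi_{v_4},\dots)=c\Big(\sum_ia_i\xi_i\xi_{v_2},\ \xi_{v_3}\xi_{v_4},\dots\Big)=0.
\]
We obtain a surjective homomorphism $\bar c\colon\bigoplus_{k\geq1}\Omega^{2k}\to G$.

\subsubsection*{Conclusion}
The component of $T\langle\beta_1,\dots,\beta_k\rangle$ in $\Omega^{2s}$ is $\frac1s$ times the sum of the traces of the words of length $s$ in which every $\beta_i$ occurs. A word with a repeated letter is zero, so only $s=k$ contributes. For a cycle, the only words which can have nonzero trace are the $k$ rotations of $\beta_1\cdots\beta_k$. Hence
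\[
T\big(c(\omega_1,\dots,\omega_k)\big)=\omega_1\cdots\omega_k.
\]
So $T\circ\bar c$ is the identity. As $\bar c$ is surjective, $T$ is an isomorphism. \qed

\subsection{A uniform bound}
\label{uniform}

\begin{cor}
\label{chain}
For all $\ell,s$ there is an integer $N_2=N_2(\ell,s)$ with the following property. Suppose that $M$ is projective. Let $\Phi,\Psi$ be $s\times s$ matrices over $\Omega^2$ with $\tr\Phi^k=\tr\Psi^k$ for all $k\geq1$. Then $\Phi\oplus0_{N_2}$ and $\Psi\oplus0_{N_2}$ are joined by finitely many moves \textup{(M2)} and \textup{(M3)}, used in either direction.
\end{cor}

\begin{proof}
Theorem \ref{iso} gives a finite chain of moves from $\Phi$ to $\Psi$. After bordering all its matrices by zeros up to a common size, (M1) is no longer needed. It remains to bound this size.

We can identify $M$ with the image of an idempotent $\pi\in M_\ell(\A)$, in such a way that the $\xi_i$ are the columns of $\pi$. Then $\Omega^k$ is a direct summand of $\Lambda^k(\A^\ell)$. Write $\Phi=\sum\phi_{ij}\xi_i\xi_j$ and $\Psi=\sum\psi_{ij}\xi_i\xi_j$, with $\phi_{ij},\psi_{ij}\in M_s(\A)$.

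Let $\A_0$ be the commutative $\Q$-algebra generated by indeterminate entries of $\pi$, $\phi_{ij}$ and $\psi_{ij}$, subject to $\pi^2=\pi$ and to the vanishing of the coordinates of all the $\tr\Phi^k-\tr\Psi^k$. It carries an instance of the problem which depends only on $\ell$ and $s$. Choose a chain for this instance. Every other instance is obtained from it by a homomorphism $\A_0\to\A$, which takes moves to moves.
\end{proof}

\section{Prescribing the curvature}
\label{prescribing}

In this section we prove Theorem \ref{main}. Section \ref{diagonal} provides diagonal matrices with given traces, Section \ref{proofmain} contains the proof, and Section \ref{large} defines $r_0(n)$.

Fix an embedding $(x_1,\dots,x_\ell)\colon X\to\R^\ell$, with $\ell=2m+1$. Let $\A=C^\infty(X,\C)$, $M=\Omega^1$ and $\xi_i=\delta x_i$. In both settings $M$ is projective, it is generated by the $\xi_i$, and $\Lambda^k_\A M=\Omega^k$. Moreover $\xi_v=\delta(\sum v_ix_i)$, and $\sum v_ix_i$ is a real function. So Lemma \ref{double} applies to the move (M3).

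\subsection{Diagonal models}
\label{diagonal}

Let $\omega_1,\dots,\omega_k\in\Omega^2$ satisfy $\omega_i^2=0$. Let $\Delta(\omega_1,\dots,\omega_k)$ be the diagonal matrix of size $2^{k-1}$ with entries $\sum_i\epsilon_i\omega_i$, where $\epsilon\in\{\pm1\}^k$ and $\prod_i\epsilon_i=1$. Then
\[
\tr\exp\Delta=\sum_\epsilon\prod_i(1+\epsilon_i\omega_i)=2^{k-1}(1+\omega_1\cdots\omega_k).
\]
In other words,
\begin{equation}
\label{model}
\tr\Delta^k=2^{k-1}k!\,\omega_1\cdots\omega_k,\qquad\tr\Delta^s=0\quad\text{for }s\geq1,\ s\neq k.
\end{equation}

Part (1) of the next lemma is a version of the Venice lemma \cite{SS,PT}.

\begin{lemma}
\label{venice}
Let $k\geq1$ and $\alpha\in\Omega^{2k}$. There is a diagonal matrix $\Delta_\alpha$ over $\Omega^2$, of size at most $2^{k-1}2^\ell$, such that
\[
\tr\Delta_\alpha^k=\alpha,\qquad\tr\Delta_\alpha^s=0\quad(s\geq1,\ s\neq k),\qquad\Delta_\alpha^{k+1}=0.
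\]
It can be chosen to satisfy either one of the following additional conditions.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\alpha$ is $\delta$-exact, $\Delta_\alpha$ is the curvature of a $\delta$-connection on the trivial bundle.
\item For a given $\eta>0$, we have $|\Delta_\alpha|\leq C(|\alpha|+\eta)^{1/k}$ pointwise, with $C$ independent of $\alpha$ and $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an increasing multi-index $I$, let $\xi_I$ be the corresponding product of the $\xi_i$. Using a fixed right inverse of the surjective bundle map $(f_I)\mapsto\sum f_I\xi_I$, write
\[
\alpha=2^{k-1}k!\sum_If_I\xi_I,\qquad|f_I|\leq C|\alpha|.
\]
Put $h=(|\alpha|^2+\eta^2)^{1/2k}$, and factor
\[
f_I\xi_I=(f_Ih^{1-k}\xi_{i_1}\xi_{i_2})\,(h\,\xi_{i_3}\xi_{i_4})\cdots(h\,\xi_{i_{2k-1}}\xi_{i_{2k}}).
\]
Each factor has square zero and is $O(h)$. Let $\Delta_\alpha$ be the direct sum over $I$ of the corresponding models. Each of its entries is a sum of $k$ forms of square zero, so $\Delta_\alpha^{k+1}=0$. With \eqref{model}, this proves the first assertion and (2).

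If $\alpha$ is exact, write instead $\alpha=2^{k-1}k!\sum_J\delta(f_J\xi_J)$, and use the factorizations
\[
\delta(f_J\xi_J)=(\delta f_J\,\xi_{j_1})(\xi_{j_2}\xi_{j_3})\cdots(\xi_{j_{2k-2}}\xi_{j_{2k-1}}).
\]
All the factors are exact. So $\Delta_\alpha=\delta A$ for a diagonal matrix $A$ of $1$-forms, and $\Delta_\alpha$ is the curvature of $\delta+A$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\label{proofmain}

Suppose that curvatures $R_\nu$ on $E\oplus\C^N$ converge uniformly to $\Phi\oplus0$, for some $N\geq0$. The forms $\tr R_\nu^k-\tr R_1^k$ are $\delta$-exact. By Hodge theory, a smooth form is $\delta$-exact if and only if it is orthogonal to $\ker\delta^*$, and this condition passes to uniform limits. Hence $\tr\Phi^k-\tr R_1^k$ is exact, which proves (a).

Conversely, suppose that (a) holds. We prove that $\Phi\oplus0$ is realizable on $E\oplus\C^N$, which implies (b).

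Choose any $\delta$-connection on $E$, with curvature $R$. The forms $\tr\Phi^k-\tr R^k$ are exact. By Lemma \ref{venice}(1), there is a curvature form $R'$ on $\C^{N_1}$, with $N_1$ depending only on $m$, such that the forms
\[
\Psi_1=R\oplus R'\quad\text{and}\quad\Phi_1=\Phi\oplus0\qquad\text{on }E_1=E\oplus\C^{N_1}
\]
satisfy $\tr\Psi_1^k=\tr\Phi_1^k$ for all $k\geq1$.

Let $s=r+N_1+m$. By general position, $E_1$ is generated by $s$ sections. So there is a bundle $E'$ with $E_1\oplus E'\simeq\C^s$. Extending $\Psi_1$ and $\Phi_1$ by zero on $E'$, we obtain two $s\times s$ matrices over $\Omega^2$ whose powers have the same traces. Corollary \ref{chain} joins them by moves (M2) and (M3), after adding $0_{N_2}$.

Add the pair $(E_1,0)$ to every term of this chain. Since $E'\oplus E_1$ is trivial, the two ends become isomorphic to
\[
(E_1,\Psi_1)\oplus(\C^{s+N_2},0)\qquad\text{and}\qquad(E_1,\Phi_1)\oplus(\C^{s+N_2},0).
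\]
The first is a curvature form, hence is realizable. Each move (M2) is an isomorphism of pairs. Each move (M3) preserves realizability in both directions, by Lemma \ref{double}. Hence the second pair is realizable, and the theorem holds with $N=N_1+s+N_2$. \qed

\subsection{Bundles of large rank}
\label{large}

Let $X$ be a compact complex manifold of dimension $n$, so that $\ell=4n+1$. Set
\[
s_0=2^n4^\ell,\qquad r_0(n)=n+s_0+N(2n,n+s_0).
\]
A complex bundle of rank greater than $n$ on $X$ has a nowhere vanishing section. Thus, if $E$ has rank at least $r_0(n)$, we can fix an isomorphism
\begin{equation}
\label{splitting}
E\simeq E_0\oplus\C^{s_0}\oplus\C^{N'},\qquad\operatorname{rk}E_0=n,\quad N'\geq N(2n,n+s_0).
\end{equation}
Applying Section \ref{proofmain} to $E_0\oplus\C^{s_0}$, we get the following statement, in either setting.

\begin{prop}
\label{largerank}
Let $E$ have rank at least $r_0(n)$. Let $\Delta$ be a matrix over $\Omega^2$ of size at most $s_0$, such that $\tr\Delta^k$ is $\delta$-closed and represents $\tau_k(E)$ for every $k\geq1$. Then the form $0\oplus\Delta\oplus0$ defined on $E$ by \eqref{splitting} is realizable.
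\end{prop}

\section{The first terms of the Bergman kernel}
\label{first}

In this section we work in the Dolbeault setting. Section \ref{small} deals with the question of when the first terms can be made small, and Section \ref{value} with the value of their infimum.

\subsection{Proof of Theorem \ref{bergman} and Corollary \ref{almost}}
\label{small}

By \eqref{PZformula}, condition (b) of Theorem \ref{bergman} means that $\RR^j\to0$ uniformly for all $j>q$. It implies that the representatives $\tr\RR^j$ of $\tau_j(E)$ tend to zero. As in Section \ref{proofmain}, this gives $\tau_j(E)=0$, which is (a).

Suppose that $\tau_j(E)=0$ for $j>q$. For $1\leq k\leq\min(q,n/2)$, choose a representative $\gamma_k$ of $\tau_k(E)$, and let $\Delta=\bigoplus_k\Delta_{\gamma_k}$ be given by Lemma \ref{venice}. Then $\Delta^{q+1}=0$, and Proposition \ref{largerank} applies. We obtain Hermitian connections on $E$ with $\RR\to0\oplus\Delta\oplus0$, so that $\RR^j\to0$ for all $j>q$. This proves Theorem \ref{bergman}.

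The K\"ahler assumption played no role in the statements about $\RR$. So the case $q=0$ gives the first part of Corollary \ref{almost}.

It remains to prove \eqref{gain}. The pair $(E,0)$ is realizable. The Hermitian connection associated with $\nabla_0+A_\e$ differs from a fixed one by $A_\e-A_\e^*$. Hence, for some $C'\geq1$,
\[
\|\RR\|_{C^0}\leq C'\e,\qquad\|R^E\|_{C^0}\leq C'\e^{-C'}.
\]
Take $\eta=1/C'$ and $\e=p^{-\eta/2}$, so that $\|R^E\|_{C^0}=O(\sqrt p)$.

The Lichnerowicz formula (see \cite[Theorem 2.5]{PZ} and \cite[Section 2]{CS}) can be written
\[
D_p^2=2(\nabla^{0,1})^*\nabla^{0,1}+4\pi p\,\mathcal N+Q+2\RR+2\RR^*.
\]
Here $\nabla^{0,1}$ is the $(0,1)$-part of the connection on $\Lambda^{0,\bullet}T^*X\otimes L^p\otimes E$, the operator $\mathcal N$ multiplies a form by its degree, and $\RR$ acts by exterior product. The endomorphism $Q$ preserves the degree and has norm $O(1+\|R^E\|_{C^0})$.

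Let $u\in\ker D_p$ and $u'=(1-I_0)u$. In $L^2$-norms,
\[
0=\operatorname{Re}\langle D_p^2u,u'\rangle\geq(4\pi p-C\sqrt p)\,\|u'\|^2-C\e\,\|I_0u\|\,\|u'\|.
\]
Thus $\|u'\|\leq C\e p^{-1}\|I_0u\|$ for $p$ large. In particular, $\ker D_p$ contains no nonzero odd form. Its dimension is then the index of $D_p$ on even forms, which does not depend on the connection and is $O(p^n)$. Summing $\|u'\|^2$ over an orthonormal basis of $\ker D_p$, we get
\[
\Tr\big((1-I_0)P_p\big)=O(\e^2p^{n-2})=O(p^{n-2-\eta}).
\]
The proof of Corollary \ref{almost} is complete. \qed

\subsection{Proof of Theorem \ref{infimum}}
\label{value}

The quantity \eqref{norm} is finite by \eqref{model}. It is homogeneous by scaling, and subadditive by direct sums. Moreover $|\tr\Phi^{2j}|\leq C|\Phi^j|^2$, with $C$ independent of the size of $\Phi$. So $|\cdot|_j$ is a $U(n)$-invariant norm, and $|\gamma|_j$ is a continuous function if $\gamma$ is a smooth form.

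For every connection, $\gamma=\tr\RR^{2j}$ represents $\tau_{2j}(E)$, and $|\gamma|_j\leq|\RR^j|^2$. This gives the inequality $\geq$ in \eqref{infeq}. For the other inequality, we must show that the classes $\tau_k(E)$ with $k\neq2j$ can be realized at negligible cost. For $k>2j$ we use the next lemma.

\begin{lemma}
\label{concentrate}
Let $0<\theta<1$ and $\eta>0$. Every $\delta$-cohomology class of positive degree has a representative $\gamma$ with $\int_X|\gamma|^\theta dv_X\leq\eta$.
\end{lemma}

\begin{proof}
Start with a representative $\gamma_0=\sum f_I\xi_I$, and write $I=(i_1,I')$. Let $\rho\geq0$ be a smooth $1$-periodic function of mean one, and let $\tilde\rho$ be a periodic primitive of $\rho-1$. For $t\in[0,1]$ and $\lambda\geq1$, the form
\[
\gamma_t=\gamma_0+\delta\sum_I\lambda^{-1}\tilde\rho(\lambda x_{i_1}+t)f_I\,\xi_{I'}
=\sum_I\rho(\lambda x_{i_1}+t)f_I\,\xi_I+O(\lambda^{-1})
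\]
is in the same class. Since $y\mapsto y^\theta$ is subadditive,
\[
\int_0^1\!\!\int_X|\gamma_t|^\theta\,dv_X\,dt\leq C\int_0^1\rho^\theta+O(\lambda^{-\theta}),
\]
with $C$ independent of $\rho$. By H\"older's inequality, $\int_0^1\rho^\theta$ is small when $\rho$ has small support. We choose $\rho$, then $\lambda$, then $t$.
\end{proof}

Fix a representative $\gamma_{2j}$ of $\tau_{2j}(E)$ and $\eta\in(0,1)$. We proceed in three steps.

\subsubsection*{The main block}
By definition of $|\cdot|_j$ and by continuity, every point has a neighbourhood on which there is a smooth matrix $\Phi_i$ of $(0,2)$-forms with
\begin{equation}
\label{near}
|\tr\Phi_i^{2j}-\gamma_{2j}|\leq\eta,\qquad|\Phi_i^j|^2\leq|\gamma_{2j}|_j+\eta.
\end{equation}
Take a finite subcover, and subordinate real functions $\chi_i$ with $\sum\chi_i^{2j}=1$. The matrix $\Phi=\bigoplus_i\chi_i\Phi_i$ satisfies \eqref{near} on all of $X$.

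Now replace $\Phi$ by the direct sum of $s$ copies of $s^{-1/2j}\Phi$. This does not change $\tr\Phi^{2j}$ or $|\Phi^j|^2$, and it multiplies $\tr\Phi^k$ by $s^{1-k/2j}$. Taking $s$ large, we may also assume that $|\tr\Phi^k|\leq\eta$ for all $k>2j$.

\subsubsection*{The correcting blocks}
For $k<2j$, choose any representative $\gamma_k$ of $\tau_k(E)$. For $k>2j$, choose one as in Lemma \ref{concentrate}, with $\theta=2j/k$. For each $k$ with $1\leq k\leq n/2$, put $\alpha_k=\gamma_k-\tr\Phi^k$, and let $\Delta_k=\Delta_{\alpha_k}$ be given by Lemma \ref{venice}(2).

If $k\geq2j$, then
\[
\int_X|\Delta_k^j|^2\,dv_X\leq C\int_X(|\alpha_k|+\eta)^{2j/k}\,dv_X\leq C'\eta^{2j/k},
\]
with constants independent of $\eta$. If $k<2j$, replace $\Delta_k$ by the direct sum of $s$ copies of $s^{-1/k}\Delta_k$. The traces of all its powers are unchanged, while $|\Delta_k^j|^2$ is multiplied by $s^{1-2j/k}$. For $s$ large, its integral is at most $\eta$.

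\subsubsection*{Conclusion}
The form $\Psi=0_E\oplus\Phi\oplus\bigoplus_k\Delta_k$ satisfies $\tr\Psi^k=\gamma_k$ for all $k$. By Theorem \ref{main}, $\Psi\oplus0$ is a uniform limit of forms $\RR$ on some $E\oplus\C^N$. So the left-hand side of \eqref{infeq} is at most
\[
\int_X|\Psi^j|^2\,dv_X\leq\int_X|\gamma_{2j}|_j\,dv_X+o(1)\qquad(\eta\to0).
\]
Since $\gamma_{2j}$ was arbitrary, Theorem \ref{infimum} follows. \qed

\section{The Hodge filtration}
\label{filtration}

In this section we prove Theorem \ref{hodge}, using the de Rham setting. Section \ref{necessary} gives the obstructions, and Section \ref{sufficient} the constructions.

Let $\gamma_k$ be the harmonic representative of $\tau_k(E)\in H^{2k}(X,\C)$, and let $\gamma^{a,b}$, for $a+b=2k$, be its components. Since $X$ is K\"ahler, $\gamma^{a,b}=0$ if and only if $\ch^{a,b}(E)=0$. Since $\ch(E)$ is real, this condition is symmetric in $a$ and $b$.

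\subsection{The obstructions}
\label{necessary}

The harmonic projection preserves the type and is bounded on $L^2$. Hence the curvature $R$ of any connection on $E$ satisfies
\begin{equation}
\label{lower}
\|\gamma^{a,b}\|_{L^2}\leq C\,\|(R^k)^{a,b}\|_{C^0}.
\end{equation}
This proves that the existence of the connections in (1) implies the stated vanishing.

For the lower bound in (2), choose $a\geq0$ and $j\geq1$ with $\gamma^{a,a+2j}\neq0$ and $a/j=\sigma$. Let $\Lambda\geq1$, suppose that $\|R^{1,1}\|_{C^0}\leq\Lambda$, and put $\e=\|R^{2,0}\|_{C^0}+\|R^{0,2}\|_{C^0}$. We may assume that $\e\leq\Lambda$. Every monomial in $(R^{a+j})^{a,a+2j}$ contains at least $j$ factors $R^{0,2}$. By \eqref{lower}, $\e^j\Lambda^a$ is therefore bounded below by a positive constant. This gives $\e\geq C^{-1}\Lambda^{-\sigma}$.

\subsection{The constructions}
\label{sufficient}

Write each nonzero $\gamma^{a,b}$ as a sum of monomials $f\,\partial x_I\wedge\db x_J$, with $|I|=a$ and $|J|=b$. There are at most $4^\ell$ monomials in all. A monomial of type $(a,a+2j)$, with $j\geq0$, is a product of $a$ forms of type $(1,1)$ and $j$ forms of type $(0,2)$, all of square zero. For the type $(a+2j,a)$, we use $j$ forms of type $(2,0)$ instead.

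In each such product of $k$ factors, divide one factor by $2^{k-1}k!$, and form the diagonal model of Section \ref{diagonal}. Let $\Delta$ be the direct sum of these models. Its size is at most $s_0$, and $\tr\Delta^k=\gamma_k$ for all $k\geq1$, by \eqref{model}. By Proposition \ref{largerank}, $0\oplus\Delta\oplus0$ is a uniform limit of curvatures $R_\nu$ on $E$.

Suppose that $\ch^{a,b}(E)=0$ for $|a-b|>2q$. Then each model involves at most $q$ factors which are not of type $(1,1)$. Every entry of a power of $\Delta$ is a linear combination of products of distinct factors of a single model. So it has no component of type $(a,b)$ with $|a-b|>2q$. Hence $(R_\nu^k)^{a,b}\to0$ for these types. For $q=0$, the limit $0\oplus\Delta\oplus0$ is of type $(1,1)$. This proves (1).

For the upper bound in (2), let $t\geq1$. In each model of type $(a,a+2j)$ or $(a+2j,a)$ with $j\geq1$, multiply the $a$ factors of type $(1,1)$ by $t$, and the $j$ other factors by $t^{-a/j}$. Leave the models of type $(a,a)$ as they are. The products of the factors are unchanged, so the powers of the resulting matrix $\Delta_t$ have the same traces as those of $\Delta$. Moreover, with $C$ independent of $t$,
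\[
\|\Delta_t^{1,1}\|_{C^0}\leq Ct,\qquad\|\Delta_t^{2,0}\|_{C^0}+\|\Delta_t^{0,2}\|_{C^0}\leq Ct^{-\sigma}.
\]
The isomorphism \eqref{splitting} does not depend on $t$. By Proposition \ref{largerank}, there is a connection on $E$ whose curvature is within $t^{-\sigma}$ of $0\oplus\Delta_t\oplus0$. Taking $t$ to be a small fixed multiple of $\Lambda$, we obtain $\e_E(\Lambda)\leq C\Lambda^{-\sigma}$ for $\Lambda$ large. This completes the proof of Theorem \ref{hodge}. \qed

\end{document}
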